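# A short proof of Ram's theorem on calibration graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Ram defined shapes and standard Young tableaux for the root system of a finite Coxeter group and proved that the tableaux of each shape, when there are any, make up one connected component of the calibration graph. We give a short proof which starts from the definitions and only keeps track of the signs of roots. It needs no chambers, no parabolic subgroups and no coset representatives. The argument also finds the components of the calibration graph of a character of a lattice, with no hypothesis on the stabilizer of the character.

## 0. Introduction

The calibration graph of a vector $\gamma$ has the orbit $W\gamma$ as its set of vertices. Its components are of interest because the weight multiplicities of a module for an affine Hecke algebra are constant on them [Ra2]. The main theorem of [Ra1], Theorem 2.1 there, identifies these components with the sets of generalized standard tableaux of a fixed shape.

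The proof in [Ra1] first turns the graph into a set of chambers and then appeals to convexity. It draws on

- (a) the theorem that the stabilizer $W_\gamma$ of a dominant vector is a standard parabolic subgroup, with the description of its root system,
- (b) the existence, uniqueness and characterization of the minimal length representatives for $W/W_\gamma$,
- (c) the correspondence between elements of $W$ and chambers, and between simple reflections and common faces, and
- (d) the fact that the chambers in an intersection of root half-spaces can be joined to each other through common faces without leaving it.

The versions in [Ra2, Theorem 2.14] and [Pa, §2.2] follow the same plan, and [Pa] quotes [Ro, Proposition 2.8] for (d). These are the only proofs that I know of.

The proof below makes no such translation. It asks what happens to a tableau $w$ when it is multiplied by a simple reflection $s_i$, and the answer is read off from the single number $\langle w\gamma,\alpha_i\rangle$. This shows at once that the tableaux reach every vertex and that edges preserve shapes. For two tableaux $u\ne v$, one inversion of $vu^{-1}$ then gives connectedness, and one inversion of $v^{-1}u$ shows that $u\gamma\neq v\gamma$.

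Section 1 recalls the definitions. The complete proof is in (2.2) and (2.3), and it quotes no results. Section 3 applies the argument to characters of lattices.

*Remarks on the results in this paper*

1. The tools are classical. Proposition 2.2 is textbook material [Hu, §§1.4–1.7], and the usual treatment of (a)–(d) is built on it. Its proof is included so that the whole argument is on view. Statements (i) and (ii) in (2.3) are a form of Deodhar's lemma [GP, Lemma 2.1.2]. That lemma is normally a statement about coset representatives which have already been constructed. Here it comes first and makes their construction unnecessary.

2. The induction in Step 2 of (2.3) is the familiar descent on length which underlies the convexity of intersections of half-spaces in a Coxeter group, a result of Tits [Ti, Theorem 2.19]. Adin, Brenti and Roichman [ABR, §4.2] use Tits' theorem to find the components of a Cayley graph cut along a set of reflections, which covers the case of regular $\gamma$. For periodic skew diagrams in affine type A, statements close to Steps 2 and 3 appear in [SV, §3].

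3. The main saving is that the stabilizer is never determined. For this reason the description of the components survives in cases where the analogue of (a) is false and the vertices do not correspond bijectively to the chambers used in the earlier proofs. See (3.1) and (3.2).

## 1. Shapes and standard tableaux

**(1.1) Notations.** Let $W$ be a finite Coxeter group, acting orthogonally on $\mathbb R^n$, with reduced root system $R$. We do not assume that $R$ is crystallographic. The simple roots $\alpha_1,\dots,\alpha_n$ form a basis of $\mathbb R^n$, and the reflections $s_1,\dots,s_n$ in these roots generate $W$. The coordinates of a root $\alpha$ in this basis are either all nonnegative or all nonpositive. We write $\alpha>0$ or $\alpha<0$ accordingly and call this the *sign* of $\alpha$. For $w\in W$ let $\ell(w)$ be the length of a shortest word for $w$ in the $s_i$, and put
$$R(w)=\{\alpha>0 \mid w\alpha<0\}.$$

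**(1.2) Standard tableaux.** The following definitions are those of [Ra1]. Let $\gamma\in\mathbb R^n$ be *dominant*, that is, $\langle\gamma,\alpha\rangle\ge0$ for all $\alpha>0$. Put
$$Z(\gamma)=\{\alpha>0\mid\langle\gamma,\alpha\rangle=0\},\qquad P(\gamma)=\{\alpha>0\mid\langle\gamma,\alpha\rangle=1\}.$$
An element $w\in W$ is a *standard tableau* if $w\alpha>0$ for all $\alpha\in Z(\gamma)$. Its *shape* is then $(\gamma,J)$, where $J=R(w)\cap P(\gamma)$. So the set $\mathcal F$ of all standard tableaux is the disjoint union of the sets
$$\mathcal F^{(\gamma,J)}=\{w\in W\mid R(w)\cap Z(\gamma)=\emptyset,\ R(w)\cap P(\gamma)=J\},\qquad J\subseteq P(\gamma).$$
Every root $\beta$ with $\langle\gamma,\beta\rangle\in\{0,\pm1\}$ lies, up to sign, in $Z(\gamma)\cup P(\gamma)$. Hence, for such a root, $u\beta$ and $v\beta$ have the same sign whenever $u$ and $v$ are standard tableaux of the same shape.

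## 2. Calibration graphs

The *calibration graph* $\Gamma(\gamma)$ has vertex set $W\gamma$ and edges
$$\mu\longleftrightarrow s_i\mu\qquad\text{whenever}\qquad\langle\mu,\alpha_i\rangle\ne\pm1 .$$
The condition is the same at both ends of an edge, because $\langle s_i\mu,\alpha_i\rangle=-\langle\mu,\alpha_i\rangle$.

**(2.1) Theorem** (Ram [Ra1])**.** *Let $\gamma$ be dominant. The map $w\mapsto w\gamma$ is a bijection from $\mathcal F$ to $W\gamma$. Under this bijection the nonempty sets $\mathcal F^{(\gamma,J)}$, $J\subseteq P(\gamma)$, correspond exactly to the connected components of $\Gamma(\gamma)$.*

**(2.2)** We need two elementary facts about signs.

**Proposition.**

(a) *The only roots whose sign is changed by $s_i$ are $\pm\alpha_i$.*

(b) *If $x\ne1$ and $s_i$ is the last letter of a shortest word for $x$, then $x\alpha_i<0$.*

*Proof.* (a) Any other root has a nonzero coordinate at some $\alpha_j$, $j\ne i$, and $s_i$ does not alter this coordinate.

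(b) Apply the letters of the word to $\alpha_i$ one at a time, from the right. The first result is $-\alpha_i$. If a later letter $s_j$ changed the sign back, then by (a) the word would have the form $a\,s_j\,b\,s_i$ with $b\alpha_i=\alpha_j$. This gives $bs_i=s_jb$, and so $ab$ would be a shorter word for $x$. ∎

**(2.3) Proof of Theorem 2.1.** Let $w$ be a standard tableau and put $d=\langle w\gamma,\alpha_i\rangle$. By Proposition 2.2(a), the roots $w\beta$ and $s_iw\beta$ have the same sign unless $\beta=\pm w^{-1}\alpha_i$, and in that case $\langle\gamma,\beta\rangle=\pm d$. This gives the last two of the following statements, and the first is clear.

- (i) If $d=0$, then $s_iw\gamma=w\gamma$.
- (ii) If $d\ne0$, then $s_iw$ is a standard tableau.
- (iii) If $d\ne0,\pm1$, then $s_iw$ is a standard tableau of the same shape as $w$.

*Step 1. The sets $\mathcal F^{(\gamma,J)}\gamma$ cover $W\gamma$, and no edge leaves any of them.* By (i) and (ii), the set $\mathcal F\gamma$ is stable under every $s_i$. It contains $\gamma$, so it equals $W\gamma$. The claim about edges follows from (i) and (iii).

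*Step 2. If $u,v\in\mathcal F^{(\gamma,J)}$, then there is a path from $u\gamma$ to $v\gamma$.* Use induction on $\ell(vu^{-1})$, the case $u=v$ being trivial. Let $s_i$ be the last letter of a shortest word for $vu^{-1}$ and put $\beta=u^{-1}\alpha_i$. Then $u\beta>0$, while $v\beta<0$ by Proposition 2.2(b). Since $u$ and $v$ have the same shape,
$$\langle u\gamma,\alpha_i\rangle=\langle\gamma,\beta\rangle\ne0,\pm1 .$$
So $u\gamma$ is joined to $s_iu\gamma$, and $s_iu\in\mathcal F^{(\gamma,J)}$ by (iii). The element $v(s_iu)^{-1}=vu^{-1}s_i$ is shorter than $vu^{-1}$, and induction supplies the rest of the path.

*Step 3. If $u,v\in\mathcal F$ and $u\gamma=v\gamma$, then $u=v$.* Otherwise, by Proposition 2.2(b), $v^{-1}u$ sends some positive root $\alpha$ to a negative root $-\beta$. Then $u\alpha=-v\beta$, and
$$\langle\gamma,\alpha\rangle=\langle u\gamma,u\alpha\rangle=-\langle v\gamma,v\beta\rangle=-\langle\gamma,\beta\rangle .$$
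As $\gamma$ is dominant, this forces $\alpha,\beta\in Z(\gamma)$. But then $u\alpha$ and $v\beta$ are both positive, which contradicts $u\alpha=-v\beta$.

By Steps 1 and 3 the map is a bijection. By Steps 1 and 2 the nonempty sets $\mathcal F^{(\gamma,J)}\gamma$ are the connected components. ∎

**(2.4) Distances.** The proof also determines each component as a graph.

**Corollary.** *If $u,v\in\mathcal F^{(\gamma,J)}$, then the distance from $u\gamma$ to $v\gamma$ in $\Gamma(\gamma)$ is $\ell(vu^{-1})$. In particular, when $u\neq v$, these vertices are adjacent if and only if $v=s_iu$ for some $i$.*

*Proof.* Step 2 produces a path with at most $\ell(vu^{-1})$ edges. Conversely, suppose that a shortest path applies $s_{i_1},\dots,s_{i_p}$ in this order. It has no loops, so (i) and (ii) show that $s_{i_p}\cdots s_{i_1}u$ is a standard tableau. By Step 3 this tableau is $v$, and so $p\ge\ell(vu^{-1})$. ∎

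**(2.5) Example.** Take the example of type $C_2$ which is drawn in [Ra1, (2.7)], with $\alpha_1=2\varepsilon_1$, $\alpha_2=\varepsilon_2-\varepsilon_1$ and $\gamma=\varepsilon_2$. Starting from $w=1$ and applying (ii) repeatedly produces all the standard tableaux.

| $w$ | $w\gamma$ | $\langle w\gamma,\alpha_1\rangle$ | $\langle w\gamma,\alpha_2\rangle$ | $J$ |
|---|---|---|---|---|
| $1$ | $\varepsilon_2$ | $0$ | $1$ | $\emptyset$ |
| $s_2$ | $\varepsilon_1$ | $2$ | $-1$ | $\{\alpha_2\}$ |
| $s_1s_2$ | $-\varepsilon_1$ | $-2$ | $1$ | $\{\alpha_2\}$ |
| $s_2s_1s_2$ | $-\varepsilon_2$ | $0$ | $-1$ | $\{\alpha_2,\alpha_1+\alpha_2\}$ |

The entries $0$ give loops, the entries $\pm1$ mark the changes of shape, and the entries $\pm2$ give the only edge between distinct vertices. There are three components.

## 3. Calibration graphs for characters of a lattice

Now let $R$ be crystallographic, let $L$ be a lattice between the root lattice and the weight lattice, and fix $q\in\mathbb C^*$. The group $W$ acts on homomorphisms $t\colon L\to\mathbb C^*$ by $(wt)(\lambda)=t(w^{-1}\lambda)$. Following [Ra2], put
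$$Z(t)=\{\alpha>0\mid t(\alpha)=1\},\qquad P(t)=\{\alpha>0\mid t(\alpha)=q^{\pm2}\},$$
and define $\mathcal F^{(t,J)}$ as in (1.2). The graph $\Gamma(t)$ has vertex set $Wt$, and $wt$ is joined to $s_iwt$ when $(wt)(\alpha_i)\ne q^{\pm2}$.

The chamber argument requires the stabilizer of $t$ to be generated by the reflections in the roots of $Z(t)$. In [Ra2], where $L$ is the weight lattice, this comes from a theorem of Steinberg. In [Pa, §2.2], which also allows unequal parameters, it is a hypothesis. It is not needed for finding the components.

**(3.1) Theorem.** *For every $L$ and every $t$, the connected components of $\Gamma(t)$ are the nonempty sets $\mathcal F^{(t,J)}t$, $J\subseteq P(t)$.*

*Proof.* Put $d=(wt)(\alpha_i)$, so that $t(\pm w^{-1}\alpha_i)=d^{\pm1}$. If $d=1$ then $s_iwt=wt$, because $s_i\lambda-\lambda\in\mathbb Z\alpha_i$ for all $\lambda\in L$. Hence (i)–(iii) hold with the values $0,\pm1$ replaced by $1,q^{\pm2}$. Every root $\beta$ with $t(\beta)\in\{1,q^{\pm2}\}$ lies, up to sign, in $Z(t)\cup P(t)$. So Steps 1 and 2 of (2.3) apply with the same replacement. ∎

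**(3.2) Example.** Theorem 3.1 does not assert that different sets $J$ give different components, and for a general lattice they need not. Let $L$ be the root lattice of type $A_3$, with positive roots $\varepsilon_j-\varepsilon_i$ for $i<j$, and suppose that $q$ is not a root of unity. Define
$$t(\varepsilon_j-\varepsilon_i)=t_j/t_i,\qquad\text{where}\quad(t_1,t_2,t_3,t_4)=(1,q^2,-1,-q^2).$$
Then $Z(t)=\emptyset$ and $P(t)=\{\varepsilon_2-\varepsilon_1,\ \varepsilon_4-\varepsilon_3\}$. The permutation $\sigma=(13)(24)$ fixes $t$, so the hypothesis on the stabilizer fails. Since $\sigma$ exchanges the two roots in $P(t)$,
$$\mathcal F^{(t,\{\varepsilon_2-\varepsilon_1\})}\,\sigma=\mathcal F^{(t,\{\varepsilon_4-\varepsilon_3\})},$$
and these two sets of tableaux give the same component.
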